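\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

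\begin{document}
\title[Spin holonomy algebras of $4$-forms]{On the spin holonomy algebras of arbitrary $4$-forms in dimension $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the holonomy algebras of the spin connections defined by constant $4$-forms on $\R^8$, with no self-duality assumption. Exactly nineteen non-zero Lie algebras occur, and we determine the forms producing each of them. We also show that, in any dimension, the contractions of a form of degree at least two generate a semisimple Lie subalgebra of the Clifford algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be an oriented Euclidean vector space of dimension $n$, with Clifford algebra $Cl_n$, volume element $\nu$ and spin module $S$. Every $T$ in $Cl_n\cong\Lambda^*V$ deforms the flat derivative of spinor fields $\psi:V\to S$ into the connection
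\[
\nabla^T_X\psi=\partial_X\psi+(X\hook T)\psi .
\]
For $3$-forms this is the lift of a metric connection with skew torsion, while $4$-forms give a flat model for spin connections with flux. The holonomy of $\nabla^T$ is described by the following objects, introduced by Agricola and Friedrich \cite{AF}. We use the terminology of Bernhardt and Nagy \cite{BN}.

\begin{defi}
The fix algebra $\g_T$ is the Lie subalgebra of $Cl_n$ generated by the elements $T_X=X\hook T$, $X\in V$. The holonomy algebra is $\mathfrak h_T=[\g_T,\g_T]$, and the space of fixed spinors is $Z_T=\{\psi\in S:\g_T\psi=0\}$.
\end{defi}

For $3$-forms, $\g_T$ is semisimple \cite{AF}, and the possible algebras are known by work of Nagy \cite{Na} and of Olmos and Reggiani \cite{OR}. In degree $4$ the closest earlier result is the classification by Bernhardt and Nagy of the holonomy algebras of \emph{self-dual} forms on $\R^8$ \cite[Theorem 1.3]{BN}. Their preprint was published as \cite{BN1,BN2}; all our references are to the text of the preprint. Without self-duality we know only of isolated examples \cite{AF,BN}, even in dimensions $6$ and $7$. Here we treat the whole $70$-dimensional space $\Lambda^4\R^8$, and with it all $4$-forms in lower dimensions.

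The material is arranged as follows. Section 2 collects what is needed on Clifford algebras, triality and representations of small dimension. In Section 3 the dimension is arbitrary, and we prove

\begin{teo}\label{A}
The Lie algebra $\g_T$ is semisimple, so that $\mathfrak h_T=\g_T$, in each of the following cases:
\begin{itemize}
\item[(i)] $T$ belongs to $\Lambda^kV$ with $k\ge2$;
\item[(ii)] $n\equiv0$ (mod $4$), and $T$ is an even element with $T^t=T$ and $\nu T=T$.
\end{itemize}
\end{teo}

Semisimple has its usual meaning here, which is stronger than the one in \cite{BN}. Part (i) extends the theorem of \cite{AF} on $3$-forms to all degrees $k\geq 2$. Part (ii) removes the hypothesis $Z_T=(0)$ from \cite[Theorem 1.1]{BN}. Some restriction on $T$ is needed, since $1$-forms, and squares of spinors in dimension $7$, have abelian fix algebras \cite{AF,BN}.

From Section 4 on, $n=8$ and $T$ is a non-zero $4$-form. Its \emph{rank} $\rk T=\dim\{T_X:X\in V\}$ is $4$, $6$, $7$ or $8$. We call $T$ \emph{quadratic} if $T^2\in\R\oplus\R T$. Such a form has two eigenvalues on $S=\R^{16}$, whose multiplicities we shall see to be $2m$ and $16-2m$ with $1\le m\le4$. Given an orthonormal basis of $V$ we put
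\[
\psi_++i\psi_-=(e_1+ie_2)\wedge(e_3+ie_4)\wedge(e_5+ie_6),\qquad
T_{p,q}=p\,e_7\wedge\psi_++q\,e_8\wedge\psi_- .
\]
An equality such as $T=T_{p,q}$ is always meant to hold in some orthonormal basis. Section 4 deals with three special families of forms, Section 5 with the remaining non-quadratic forms, and Section 6 with the quadratic ones. Together they give our main result.

\begin{teo}\label{B}
Let $T$ be any non-zero $4$-form on $\R^8$. Then $\mathfrak h_T=\g_T$, and this algebra is as follows.
\begin{itemize}
\item[(i)] If $T$ is not quadratic:
\[
\begin{array}{ll}
\spp(8,\R)&\text{if }\rk T=6,\text{ or }T=T_{p,0};\\
\sll(8,\R)&\text{for all other forms of rank }7;\\
\su(4,4)&\text{if }T=T_{p,q}\text{ with }pq\ne0,\ |p|\ne|q|;\\
\so(8,1)&\text{if }T=p\,e_{1234}+q\,e_{5678}\text{ with }pq\neq0;\\
\so(8,8-\dim Z_T)&\text{if }*T=\pm T\text{ and }1\le\dim Z_T\le5;\\
\su(4,1)&\text{if }*T=\pm T\text{ and }\dim Z_T=6;\\
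\so(8,8)&\text{in all other cases.}
\end{array}
\]
\item[(ii)] If $T$ is quadratic:
\[
\begin{array}{ll}
\so(4,1)&\text{if }\rk T=4\quad(\text{then }m=4);\\
\su(3,1)&\text{if }\rk T=6\quad(\text{then }m=2);\\
\so(8-m,m)&\text{if }\rk T=7\quad(\text{then }m=1,3\text{ or }4);\\
\so(8-m,m)\oplus\so(8-m,m)&\text{if }\rk T=8\quad(\text{then }m=2,3\text{ or }4).
\end{array}
\]
\end{itemize}
All nineteen algebras occur. Moreover $Z_T=(0)$ unless $*T=\pm T$.
\end{teo}

Here $\spp(8,\R)$ is the symplectic algebra of $\R^8$, of dimension $36$. When $\g_T$ is perfect, the $\nabla^T$-parallel spinors are the constants in $Z_T$ \cite[Corollary 3.1]{AF}. Hence

\begin{coro}
If the connection of a constant $4$-form on $\R^8$ has a non-zero parallel spinor, then the form is self-dual or anti-self-dual.
\end{coro}

For self-dual forms Theorem \ref{B} agrees with \cite[Theorem 1.3]{BN}, except that for $\dim Z_T=6$ we find $\su(4,1)$ in place of $\so(6,2)$; see Remark \ref{corr}. Our proof does not rely on that theorem. The method of \cite{BN} is based on the spectrum of $T$ on positive spinors, whereas a general $4$-form is not determined up to isometry by its spectrum. We compute instead the commutant of $\g_T$ in $Cl_8$. This leaves a short list of candidates, which is then cut down by trace identities.

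\section{Preliminaries}
The facts in this section are standard. We refer to \cite{LM} for Clifford algebras and to \cite{Ha} for triality.

\subsection{Clifford algebras}
Throughout, $\{e_i\}$ is an orthonormal basis of $V$. For $X$ in $V$ and $\varphi$ in $\Lambda^k=\Lambda^kV$,
\begin{equation}\label{cl}
X\varphi=X\wedge\varphi-X\hook\varphi,\qquad \varphi X=(-1)^k(X\wedge\varphi+X\hook\varphi).
\end{equation}
Let $\varphi\mapsto\varphi^t$ and $\varphi\mapsto\varphi^*$ be the anti-automorphisms extending $1_V$ and $-1_V$. We write $\varphi_k$ for the part of degree $k$ of a general element $\varphi$, and $\tau(\varphi)=\varphi_0$. Then $\tau$ is the normalised trace of left multiplication, and $\langle\varphi,\chi\rangle=\tau(\varphi^*\chi)$ is the usual scalar product on forms. As in \cite{BN} we use the operator
\begin{equation}\label{L}
L(\varphi)=\sum_ie_i\varphi e_i,\qquad L|_{\Lambda^k}=(-1)^k(2k-n).
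\end{equation}

\subsection{Spinors in dimension $8$}
Let $n=8$. Then $Cl_8=\End(S)$, the adjoint of $\varphi$ is $\varphi^*$, and $S=S^+\oplus S^-$ splits into the $8$-dimensional eigenspaces of $\nu$. We set $\beta=\langle\nu\,\cdot,\cdot\rangle$, a form of signature $(8,8)$. Maps between $V$, $S^+$ and $S^-$ are given the scalar product $(M,N)=\tr M^*N$, with norm $\|\cdot\|$. The skew part of an endomorphism $\varphi$ is written $\varphi_{\rm sk}$.

The $4$-forms are exactly the pairs of traceless symmetric endomorphisms of $S^+$ and $S^-$. Restriction identifies $\Lambda^2$ with both $\so(S^+)$ and $\so(S^-)$. We denote the resulting isometry between these two algebras, in either direction, by $F\mapsto\widehat F$. Thus $\Lambda^2=\{(F,\widehat F)\}$ and $\Lambda^6=\nu\Lambda^2=\{(F,-\widehat F)\}$.

A vector $X$ acts by $\gamma_X:S^+\to S^-$ and by $-\gamma_X^*$ on $S^-$. Put $\gamma_i=\gamma_{e_i}$, and let $\pi(N)=\frac18\sum(\gamma_i,N)\gamma_i$ be the orthogonal projection of $\Hom(S^+,S^-)$ onto $\gamma_V$. For $\varphi\in\End(S^-)$, $\chi\in\End(S^+)$ and $N\in\Hom(S^+,S^-)$, formula \eqref{L} reads
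\begin{equation}\label{con}
\sum\gamma_i^*\varphi\gamma_i=\tr\varphi+4\widehat{\varphi_{\rm sk}},\qquad
\sum\gamma_i\chi\gamma_i^*=\tr\chi+4\widehat{\chi_{\rm sk}},\qquad
\sum\gamma_iN^*\gamma_i=2N-8\pi(N).
\end{equation}
For the last identity one applies $L$ to $N+N^*\in\Lambda^3\oplus\Lambda^7$.

For $x$ in $S^+$ define $c_x:S^-\to V$ by $c_x^*X=\gamma_Xx$. Then $c_x^*c_{x'}+c_{x'}^*c_x=2\langle x,x'\rangle$, so $V\oplus S^-$ is the spin module of the Euclidean space $S^+$. In particular, if the $x_i$ are orthonormal, a product $c_{x_1}^*c_{x_2}\cdots c_{x_{2k-1}}^*c_{x_{2k}}$ is traceless for $k=1,2,3$ and equals $\pm1$ for $k=4$. The same holds for the corresponding products on $V$.

By infinitesimal triality, skew maps $\omega_V,\omega_+,\omega_-$ of $V,S^+,S^-$ come from one element of $\spin(8)$ if and only if $\omega_Vc_x=c_{\omega_+x}+c_x\omega_-$ for all $x$. Let $w_1,w_2$ be an orthonormal basis of a plane $W\subset S^+$, and let $J$ send $w_1\mapsto w_2\mapsto-w_1$ and vanish on $W^\perp$. The triple $(-c_{w_1}c_{w_2}^*,\,2J,\,-c_{w_1}^*c_{w_2})$ satisfies this condition. Therefore
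\begin{equation}\label{Q}
Q=-c_{w_1}^*c_{w_2}\quad\text{satisfies}\quad Q^2=-1,\qquad\widehat Q=2J,\qquad c_wQ=-c_{Jw}\quad(w\in W).
\end{equation}
The orthogonal complex structures on $S^-$ form two orbits under $SO(S^-)$. One consists of the structures \eqref{Q}. The other consists of the restrictions $Q$ of the products $e_1e_2$, and for these $\widehat Q$ is again a complex structure. Reversing the orientation of $V$ exchanges the roles of $S^+$ and $S^-$.

\subsection{Representations of small dimension}
We shall use the following consequence of Weyl's dimension formula; see the tables in \cite{MP}.

\begin{lema}\label{small}
Let $\mathfrak s\subset\sll(d,\C)$ be semisimple and irreducible, with no ideal isomorphic to $\sll_2$. Then $d\neq2$, and:
\begin{itemize}
\item[(i)] if $d=4$, $\mathfrak s$ is $\sll_4$ or $\spp_4$, and neither is orthogonal;
\item[(ii)] if $d=8$, $\mathfrak s$ is $\sll_8$ (not self-dual), $\spp_8$ (symplectic), or one of the orthogonal algebras $\so_8$, $\spin_7$, ${\rm ad}\,\sll_3$;
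\item[(iii)] if $d=16$ and $\mathfrak s$ is orthogonal, it is $\so_{16}$, $\spin_9$, or $\spp_4\oplus\spp_4$ acting on $\C^4\otimes\C^4$.
\end{itemize}
\end{lema}

A \emph{Clifford system} on $\R^{16}$ is a space $\cV$ spanned by anticommuting symmetric involutions $\Gamma_a$. The products $\Gamma_a\Gamma_b$, $a\ne b$, span a Lie algebra $\spin(\cV)$. Three representations arise in this way:
\begin{itemize}
\item the spin representation of $\spin(9)$, with $\dim\cV=9$;
\item the sum of two inequivalent $8$-dimensional irreducible representations of $\spin(8)$, with $\dim\cV=8$ and $\cV$ exchanging the summands;
\item the tensor product representation of the compact algebra $\spin(5)\oplus\spin(5)$, with two commuting systems $\cV_1,\cV_2$ of dimension $5$.
\end{itemize}
In each case these systems are the only irreducible submodules of their dimension in the space of symmetric endomorphisms. In the first and third cases the product of the generators of a system is $\pm1$.

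\section{Structure results}
In this section $n$ is arbitrary. We write $T_i=e_i\hook T$.

\subsection{Semisimple fix algebras}
The starting point is that each generator of $\g_T$ is a sum of commutators of generators with $2$-forms.

\begin{lema}\label{key}
For $T$ in $\Lambda^k$ and $Y$ in $V$ we have $\sum_i[Ye_i,T_i]=-2(k-1)T_Y$.
\end{lema}
\begin{proof}
By \eqref{cl}, $\sum e_iT_i=kT$ and $\sum T_ie_i=(-1)^{k-1}kT$. Since $Ye_i=-e_iY-2\langle Y,e_i\rangle$, we get $\sum T_iYe_i=(-1)^kk\,TY-2T_Y$. So the sum equals $k(YT-(-1)^kTY)+2T_Y=-2kT_Y+2T_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In both cases $T_X^*=\pm T_X$. So $\g_T$, acting on $Cl_n$ by left multiplication, is closed under adjoints and hence reductive. It remains to show that its centre is trivial.

Let $D$ be the linear span of $[Cl_n,\g_T]$. It is stable under $\varphi\mapsto\varphi^*$ and contains $[\g_T,\g_T]$. We claim that it contains every $T_Y$, and therefore $\g_T$. In case (i) this is Lemma \ref{key}. In case (ii) put $u_i=\frac12Ye_i(1-\nu)$. From $\nu T=T\nu=T$ and $L(Y)=(n-2)Y$ we get
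\[
\sum_i[u_i,e_iT-Te_i]=-nYT+(n-2)TY=-(n-1)(YT-TY)-(YT+TY).
\]
This element lies in $D$, and so does its symmetric part $2(n-1)T_Y$.

Now let $\zeta$ be central in $\g_T$. Then $\tau(\zeta[u,b])=\tau([b,\zeta]u)=0$ for $u\in Cl_n$ and $b\in\g_T$. As $\zeta^*\in D$, we obtain $|\zeta|^2=\tau(\zeta\zeta^*)=0$.
\end{proof}

\subsection{Ideals of small dimension}
Let $T$ be a $4$-form. The generators $T_X$ are odd and symmetric. Hence the splitting $\g_T=\g_T^0\oplus\g_T^1$ by parity is also the splitting into skew and symmetric elements, and is a Cartan decomposition. Each simple ideal $\mathfrak i$ splits accordingly, and distinct simple ideals are orthogonal. The components in $\mathfrak i$ of the $T_X$ lie in $\mathfrak i^1$ and generate $\mathfrak i$, so $\mathfrak i$ is not compact.

\begin{pro}\label{ideal}
Let $T$ be a $4$-form and let $\mathfrak i\cong\so(d,1)$, $2\le d\le4$, be an ideal of $\g_T$. Then $d=4$. Moreover there are orthonormal bases $\{e_i\}$ of $V$ and $u_1,\dots,u_4$ of $\mathfrak i^1$, and $s>0$, such that the component of $T_i$ in $\mathfrak i$ is $su_i$ for $i\le4$ and $0$ for $i>4$, and
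\[
\tau(e_ie_j[u_i,u_j])=2\qquad(1\le i\ne j\le4).
\]
\end{pro}
\begin{proof}
Let $x_i$ be the component of $T_i$ in $\mathfrak i$. By the singular value decomposition we may assume $x_i=s_iu_i$ with $s_i\ge0$ for $i\le d$, and $x_i=0$ for $i>d$. The $s_i$ are not all zero. Take $Y=e_j$ in Lemma \ref{key}, pair with $x_j$ and sum over $j$. Since $[T_i,x_j]=[x_i,x_j]$, this gives
\begin{equation}\label{six}
6\sum s_i^2=\sum_{i\ne j}s_is_j\,\tau(e_ie_j[u_i,u_j]).
\end{equation}
Fix $i\neq j$ and let $w=[u_i,u_j]$. The elements $u_i,u_j,w$ span a copy of $\sll(2,\R)$, and $\langle[w,u_j],u_i\rangle=|w|^2$. So ${\rm ad}\,w$ has non-zero eigenvalues $\pm\sqrt{-1}\,|w|^2$ on this copy. By the representation theory of $\sll_2$, each eigenvalue $\mu$ of left multiplication by $w$ lies in $\frac12\sqrt{-1}\,|w|^2\mathbb Z$, and therefore $|\mu|\le2|\mu|^2/|w|^2$. The mean of the $|\mu|^2$ is $|w|^2$, so the mean of the $|\mu|$ is at most $2$. As $w$ is skew and $e_ie_j$ is an isometry, it follows that $\tau(e_ie_jw)\le2$.

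Now \eqref{six} yields $6\sum s_i^2\le2\sum_{i\ne j}s_is_j\le2(d-1)\sum s_i^2$. Thus $d=4$ and equality holds throughout.
\end{proof}

Since $\sll(2,\R)=\so(2,1)$, $\sll(2,\C)=\so(3,1)$ and $\su(2)$ is compact, we obtain

\begin{coro}\label{nosl2}
If $T$ is a $4$-form, $\g_T\otimes\C$ has no ideal isomorphic to $\sll_2$.
\end{coro}

\section{Holonomy algebras from distinguished $4$-forms}
From now on $n=8$ and $T\neq0$ is a $4$-form, acting by $A$ on $S^+$ and by $B$ on $S^-$. It is self-dual when $B=0$ and anti-self-dual when $A=0$. The element $-2T_X=XT-TX$ acts by
\[
M_X=\gamma_XA-B\gamma_X:S^+\to S^-
\]
and by $M_X^*$ on $S^-$. In particular $\g_T\subseteq\so(S,\beta)=\so(8,8)$. We identify odd symmetric elements with their restrictions to $S^+$. With $M_i=M_{e_i}$, the identities \eqref{con} give
\begin{gather}
\sum\gamma_i^*M_i=8A,\qquad\sum M_i\gamma_i^*=-8B,\label{lin}\\
\sum M_i^*M_i=8A^2+\|B\|^2,\qquad\sum M_iM_i^*=8B^2+\|A\|^2.\label{sq}
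\end{gather}

\subsection{Self-dual forms with fixed spinors}
This case was considered in \cite{BN}. We include a short independent proof.

\begin{pro}\label{sd}
Let $B=0$ and let $r$ be the rank of the endomorphism $A$. Then $Z_T=\ker A$ and $r\geq2$. If $3\le r\le7$ then $\g_T\cong\so(8,r)$, and if $r=2$ then $\g_T\cong\su(4,1)$.
\end{pro}
\begin{proof}
The first claims follow from $M_X=\gamma_XA$, from $\gamma_V^*y=S^+$ for $y\ne0$, and from $\tr A=0$. Let $x_1,\dots,x_8$ be an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_k$, and write $c_k=c_{x_k}$.

Suppose $3\le r\le 7$. Let $\Phi=\langle Y,\cdot\rangle X-\langle X,\cdot\rangle Y$. Then $4[T_X,T_Y]$ acts on $S^-$ by $\sum\lambda_k^2c_k^*\Phi c_k$, and on $S^+$ by the matrix $\big(\lambda_k\lambda_l\tr(c_k^*\Phi c_l)\big)_{k,l}$. By linearity these formulae define an element of $\g_T$ for every $\Phi\in\so(V)$. Fix $j$ with $\lambda_j=0$ and take $\Phi=c_ic_j^*$, $i\ne j$. The resulting element vanishes on $S^+$ and equals $(\|A\|^2-2\lambda_i^2)c_i^*c_j$ on $S^-$. As $r\ge3$, the coefficient vanishes for at most one $i$. So $\g_T$ contains a copy of $\spin(7)$ acting trivially on $S^+$ and absolutely irreducibly on $S^-$. Hence $\g_T^1\subseteq\Hom(\im A,S^-)$ is a left $\End(S^-)$-module. It contains $\gamma_XA$, so it is all of $\Hom(\im A,S^-)$, and $\g_T=\so(8,r)$.

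If $r=2$, say $\lambda_1=-\lambda_2\neq0$, then $M_Xx_1=\lambda_1c_1^*X$ and $M_Xx_2=-c_2^*c_1M_Xx_1$. So the $M_X$ are exactly the complex linear maps $\im A\to S^-$ for the complex structures $x_1\mapsto x_2$ and $-c_2^*c_1$. These form the odd part of $\su(4,1)$, which they generate.
\end{proof}

\begin{rema}\label{corr}
{\rm For $r=2$ the preprint \cite{BN} states $\so(6,2)$. There $T$ is the real part of a complex volume form $\Omega$ on $\C^4$, and the contractions of ${\rm Re}\,\Omega$ and of ${\rm Im}\,\Omega$ are counted as independent spaces $Q^1_T$ and $Q^2_T$. These spaces coincide, because $X\hook\Omega$ is complex linear in $X$.}
\end{rema}

\subsection{Sums of two volume forms}
The next statement is closely related to the Pl\"ucker-type relations of \cite{FP,Na}.

\begin{pro}\label{vol}
If $T_X^2$ is a scalar for all $X$, then $T=p\,e_{1234}+q\,e_{5678}$. The fix algebra of such a form is $\so(8,1)$ if $pq\ne0$, and $\so(4,1)$ otherwise.
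\end{pro}
\begin{proof}
By \eqref{sq}, $A=\lambda\sigma_+$ and $B=\mu\sigma_-$ with $\sigma_\pm$ traceless symmetric involutions. Thus $T$ is a combination of the $4$-forms $\sigma=(\sigma_+,\sigma_-)$ and $\nu\sigma$, and it suffices to arrange that $\sigma=e_{1234}$. If $\lambda\mu=0$, one involution can be chosen freely, and this is possible since ${\rm Spin}(8)$ maps onto $SO(S^\pm)$.

Let $\lambda\mu\ne0$, $U=\ker(\sigma_+-1)$ and $Z=\ker(\sigma_-+1)$. For $x\in U$,
\[
|M_Xx|^2=(\lambda-\mu)^2|X|^2|x|^2+4\lambda\mu|\pr_Z\gamma_Xx|^2 .
\]
So each map $\pr_Z\gamma_X:U\to Z$ is conformal, that is, a multiple of an isometry. It therefore vanishes as soon as it kills one fixed $x\ne0$, which happens for $X$ in a subspace of dimension at least $4$. For those $X$ we have $\gamma_X\sigma_+=\sigma_-\gamma_X$. Hence $\rk\sigma=4$ and $\sigma=e_{1234}$.

For the last claim, the non-zero $T_i$ anticommute and have positive scalar squares.
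\end{proof}

\subsection{Forms built from an $SU(3)$-structure}
\begin{lema}\label{su3}
\begin{itemize}
\item[(i)] $T$ is of the form $T_{p,q}$ if and only if $\im A\subseteq W$ and $\im B\subseteq\gamma_eW$ for some plane $W\subset S^+$ and some unit vector $e$.
\item[(ii)] $T_{p,q}$ is not quadratic, and $*T_{p,q}=\pm T_{p,q}$ if and only if $|p|=|q|$.
\item[(iii)] The fix algebra of $T_{p,q}$ commutes with an even orthogonal complex structure which anticommutes with $\nu e_8$.
\end{itemize}
\end{lema}
\begin{proof}
The projection $\Pi=\frac14(1-e_{1234})(1-e_{3456})$ has rank $4$ and commutes with $\nu,e_7,e_8$. So its image is $W\oplus\gamma_7W$ for a plane $W\subset S^+$. For $\Omega=\psi_++i\psi_-$ we have $e_{12}\Omega=e_{34}\Omega=e_{56}\Omega=-i\Omega$, whence $\Pi\Omega=\Omega$. Similarly $\Omega\Pi=\Omega$. Thus the four forms $e_7\wedge\psi_\pm$, $e_8\wedge\psi_\pm$ are a basis of the $4$-dimensional space of $4$-forms with $T=\Pi T\Pi$. Rotating $e_7,e_8$ and changing the phase of $\Omega$ brings any combination of them to the form $T_{p,q}$. Since ${\rm Spin}(7)$ is transitive on planes in $S^+$, ${\rm Spin}(8)$ is transitive on pairs $(e,W)$. This proves (i).

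The form $T_{p,q}$ has zero, positive and negative eigenvalues, and $*(e_7\wedge\psi_+)=\pm e_8\wedge\psi_-$. This gives (ii).

For (iii) take $I=e_7e_8(2\Pi-1)$. The generators $T_7,T_8$ commute with both $e_7e_8$ and $2\Pi-1$. For $i\le6$ we have $\Pi e_i\Pi=0$, so $T_i=-\frac12(e_iT-Te_i)$ anticommutes with $2\Pi-1$. It also anticommutes with $e_7e_8$.
\end{proof}

\section{The commutant in $8$ dimensions}
Let $\cC=\cC^0\oplus\cC^1$ be the commutant of $\g_T$ in $Cl_8$, split by parity. It is closed under adjoints. We call a $\g_T$-submodule of $S$ \emph{graded} if it is stable under $\nu$.

\subsection{Graded submodules}
An element $(P,Q)$ of $\cC^0$ satisfies $M_iP=QM_i$. Multiply by $\gamma_i^*$ on the left, or on the right, and sum. By \eqref{con} and \eqref{lin},
\begin{equation}\label{even}
\begin{split}
8AP&=(\tr Q+4\widehat{Q_{\rm sk}})A-\tr(QB)-4\widehat G,\\
8QB&=B(\tr P+4\widehat{P_{\rm sk}})-\tr(AP)-4\widehat F,
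\end{split}
\end{equation}
where $F=(AP)_{\rm sk}$ and $G=(QB)_{\rm sk}$.

Suppose that $T$ is quadratic. Since $A$ and $B$ are traceless, each eigenvalue of $T$ has the same multiplicity on $S^+$ and on $S^-$. Let $U^+\oplus U^-$ be an eigenspace with $m=\dim U^\pm\le4$, let $Z^\pm$ be the orthogonal complement of $U^\pm$ in $S^\pm$, and let $\Pi$ be the projection onto $U^+\oplus U^-$. Then $T_X$ is a multiple of $(1-\Pi)X\Pi-\Pi X(1-\Pi)$. Hence
\[
S_1=U^+\oplus Z^-,\qquad S_2=Z^+\oplus U^-
\]
are graded submodules. Neither is a trivial module, since $\gamma_Vx=S^-$ and $\gamma_V^*y=S^+$ for $x,y\neq0$.

\begin{pro}\label{sub}
Let $S'\ne(0),S$ be a graded submodule. Then either $T$ is quadratic and $S'$ is $S_1$ or $S_2$, or $*T=\pm T$ and $Z_T\neq(0)$. In particular $Z_T=(0)$ unless $*T=\pm T$.
\end{pro}
\begin{proof}
The orthogonal projection $(P,Q)$ onto $S'$ lies in $\cC^0$. Put $p=\frac18\tr P$ and $q=\frac18\tr Q$. The skew parts of \eqref{even} are $2F=-\widehat G$ and $2G=-\widehat F$, so $F=G=0$. What is left is
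\[
A(P-q)=c,\qquad B(Q-p)=-c,\qquad\text{where }c=\tfrac18\tr(AP).
\]
Let $c=0$ and, say, $A\neq0$. Then $q$ is an eigenvalue of $P$, so $q$ is $0$ or $1$. Passing to the complement of $S'$ if necessary, we have $Q=0$ and $p\ne0$. Then $B=0$ and $AP=0$, so $S'\subseteq Z_T$.

Let $c\ne0$. Then $A=c(P-q)^{-1}$ and $B=-c(Q-p)^{-1}$. From $\tr A=0$ we get $0<p,q<1$ and $p/(1-q)=(1-p)/q$, that is $p+q=1$. So $T=c/p$ on $\im P\oplus\ker Q$, and $T=-c/q$ on $\ker P\oplus\im Q$. This is the first alternative. The last claim follows on taking $S'=Z_T$.
\end{proof}

\emph{For the rest of this section we assume that $T$ is not quadratic and that $Z_T=(0)$.} By Proposition \ref{sub} the symmetric elements of $\cC^0$ are then scalars. So every homogeneous element of $\cC$ is a multiple of an isometry. In particular $\cC^0$ is one of the division algebras $\R,\C,\mathbb H$, and its skew elements of unit length are complex structures.

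\subsection{Computation of $\cC^0$}
\begin{pro}\label{C0}
If $\rk T=6$ or $T=T_{p,q}$, then $\cC^0\cong\C$. Otherwise $\cC^0=\R$.
\end{pro}
\begin{proof}
If $T_7=T_8=0$ then $e_7e_8\in\cC^0$, and for $T_{p,q}$ we have $\cC^0\neq\R$ by Lemma \ref{su3}. Conversely, let $I=(P,Q)\in\cC^0$ be an orthogonal complex structure. We show that $T$ is of one of these two kinds, and that only finitely many $I$ are possible, which excludes $\mathbb H$. Equations \eqref{even} become
\begin{equation}\label{skew}
\widehat QA=2AP+\widehat G,\qquad B\widehat P=2QB+\widehat F .
\end{equation}

\noindent{\bf Case I}: $\widehat P$ and $\widehat Q$ are both complex structures.

Let $h$ be the sum of the squared norms of the symmetric parts of $AP$ and $QB$. Then $\|A\|^2+\|B\|^2=h+\|F\|^2+\|G\|^2$. On the other hand \eqref{skew} gives
\[
\|A\|^2+\|B\|^2=4h+\|2F+\widehat G\|^2+\|2G+\widehat F\|^2=4h+\|F\|^2+\|G\|^2+4\|F+\widehat G\|^2 .
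\]
Hence $AP=F$, $QB=BQ=G=-\widehat F$, and $B\widehat P=G$. In a suitable basis $(P,\widehat P)=e_7e_8$, and we have found that
\[
Te_7e_8=TI=(F,-\widehat F)\in\Lambda^6 .
\]
A monomial of $T$ containing $e_7$ or $e_8$ would contribute to $Te_7e_8$ in degree $2$ or $4$. So $T_7=T_8=0$. Forms of rank $4$ are quadratic, so $\rk T=6$ and $T$ determines $e_7e_8$ up to sign. Finally $I-e_7e_8\in\cC^0$ is not invertible, hence $I=e_7e_8$.

\smallskip
\noindent{\bf Case II}: after reversing the orientation if necessary, $Q$ is as in \eqref{Q}.

By \eqref{skew} the map $JA-AP$ is skew, that is $[A,P+J]=0$. As $I$ commutes with $\sum T_i^2$, \eqref{sq} gives $[A^2,P]=0$. Hence $[A^2,J]=0$, and $A^2$ is a scalar $\lambda^2$ on $W$. Since $\langle M_Xx,y\rangle=\langle X,(c_{Ax}-c_xB)y\rangle$, the equations $M_XP=QM_X$ can be written as
\begin{equation}\label{star}
c_{APx}-c_{Px}B=-(c_{Ax}-c_xB)Q\qquad(x\in S^+).
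\end{equation}

\emph{Step 1.} Write $B=B'+B''$, where $B'$ commutes and $B''$ anticommutes with $Q$. Both are symmetric and traceless. Let $\ell\subset W^\perp$ be a $P$-invariant plane on which $A$ is a scalar $t$, and let $x\in\ell$ be a unit vector. Then $\sigma=Qc_x^*c_{Px}$ is a traceless symmetric involution commuting with $Q$. Multiplying \eqref{star} by $Qc_x^*$ gives $\sigma(t-B)=t-B'+B''$. So $\sigma(t-B')=t-B'$ and $\sigma B''=-B''$. Therefore the $4$-dimensional space $E=\ker(\sigma+1)$ satisfies
\begin{equation}\label{E}
B'|_E=t,\qquad\im B''\subseteq E .
\end{equation}
For two orthogonal planes of this kind, $\sigma_1$ and $\sigma_2$ commute and $\sigma_1\sigma_2$ is traceless. Hence $\dim E_1\cap E_2=2$, and $t_1=t_2$.

\emph{Step 2: $\lambda\ne0$.} Otherwise $AJ=JA=0$, so $P$ commutes with $A$. If $A\ne0$, it has eigenvalues of both signs, whose eigenspaces are $P$-invariant and orthogonal to $W$. This contradicts Step 1. If $A=0$, then $B$ is invertible because $Z_T=(0)$, and $B\widehat P=2QB$ by \eqref{skew}. Then $\widehat P^2=-4$, contradicting $\|\widehat P\|=\|P\|$.

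\emph{Step 3: $W$ is invariant under $A$ and $P$.} Suppose $Ax\in W$ and put $\xi=APx-JAx$. By \eqref{Q} and \eqref{star}, $c_\xi-c_{Px}B=c_xBQ$. The two terms on the left are orthogonal, since $c_\xi^*c_{Px}$ is a scalar plus a skew map. Also $\|c_{Px}B\|=\|c_xBQ\|$. Hence $\xi=0$.

For $w\in W$ this applies to $x=Aw$. So the skew map $JA-AP=AJ-PA$ kills $Aw$, that is $AJAw=\lambda^2Pw$. Taking norms gives $|JAw|=|\lambda||w|=|Aw|$. Thus $Aw\in W$, and then $Pw\in W$.

\emph{Step 4.} On $W$ we now have $P=\pm J$ and $AP=JA$, so $A|_W$ is scalar or traceless. On $W^\perp$ the maps $A$ and $P$ commute, so $W^\perp$ is the orthogonal sum of three planes as in Step 1. Thus $A$ is a scalar $t$ on $W^\perp$, and $\sigma_1\sigma_2\sigma_3=\pm1$.

Suppose $t\ne0$. Then $A|_W=-3t$. If $\sigma_1\sigma_2\sigma_3=-1$, the $E_k$ span $S^-$ and $B'=t$, contradicting $\tr B'=0$. So $\sigma_1\sigma_2\sigma_3=1$, and the $E_k$ have zero intersection and span a space of dimension $6$. By \eqref{E}, $B=B'$ equals $t$ on this space, hence $-3t$ on its complement. Then $T$ is quadratic, contrary to our assumption.

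So $t=0$ and $\im A=W$. The map $B'$ vanishes on $E_1+E_2$, commutes with $Q$ and is traceless, so $B'=0$. Thus $\im B$ lies in the $Q$-invariant plane $E_1\cap E_2$. Let $y$ be a unit vector of this plane and put $e=c_{w_1}y$. Then $\gamma_ew_1=y$ and $\gamma_ew_2=Qy$, so $T=T_{p,q}$ by Lemma \ref{su3}. Finally $I$ is determined by its restriction to the plane $\im A$, for which there are two possibilities.
\end{proof}

\subsection{Computation of $\cC^1$}
If $e$ is a unit vector with $T_e=0$, then $\nu e$ is an odd symmetric involution in $\cC$. Here is the converse. It does not use the standing assumption of this section.

\begin{pro}\label{C1}
Let $T\ne0$ be any $4$-form. If $\cC^1$ contains an isometry $z$ with $z^*=\eps z$, $\eps=\pm1$, then $\rk T\le7$.
\end{pro}
\begin{proof}
Let $N=z|_{S^+}$. The condition $z\in\cC$ means that
\begin{equation}\label{odd}
N^*M_X=\eps M_X^*N,\qquad M_XN^*=\eps NM_X^* .
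\end{equation}
Put $u=\pi(N)$, $v=\pi(NA)$ and $w=\pi(BN)$. Take $X=e_i$, multiply the first equation by $\gamma_i$ on the left and the second by $\gamma_i$ on the right, and sum. By \eqref{con} and \eqref{lin},
\[
NA+(4\eps-1)BN=4(uA-w),\qquad(4\eps-1)NA+BN=4(Bu-v).
\]
Now $\pi$ kills all $\gamma_XA$ and $B\gamma_X$. Applying it gives $v=w=0$ if $\eps=1$, and $v=w$ if $\eps=-1$. Solving the linear system we find
\begin{equation}\label{NA}
NA=v+\eps\big(tBu+(1-t)uA\big),\qquad BN=v+\eps\big(t\,uA+(1-t)Bu\big),
\end{equation}
where $t=\frac32$ if $\eps=1$, and $t=\frac56$ if $\eps=-1$.

Since $z$ commutes with $\sum T_i^2$, \eqref{sq} gives $NA^2-B^2N=\delta N$ with $\delta=\frac18(\|A\|^2-\|B\|^2)$. Put $\Delta=uA^2-B^2u$, so that $\pi(\Delta)=\delta u$. Computing $BNA$ in two ways from \eqref{NA}, and then $NA^2-B^2N$, we get
\[
vA-Bv=-\eps t\Delta,\qquad\delta N=\eps(1-2t)\Delta .
\]
Applying $\pi$ to the first equation shows that $\delta=0$ or $u=0$. In both cases $\Delta=0$, so $vA=Bv$. If $v=\gamma_X\ne0$, this says $M_X=0$ and we are done.

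Assume $v=0$. Then $u\ne0$ by \eqref{NA}, say $u=c\gamma_e$ with $c>0$ and $|e|=1$. Identify $S^-$ with $S^+$ by means of $\gamma_e$. Then $\tr N=8c$ and $A^2=B^2$. Let $W=\im A=\im B$, $r=\dim W$ and $K=W^\perp$, and consider the isometry $R=BA^{-1}$ of $W$. By \eqref{NA}, $N$ preserves $W$, hence $K$, and
\[
N|_W=\eps c\,(tR+1-t).
\]
As $N$ is an isometry, $R+R^*$ is a scalar $2\cos\theta$.

Apply the first equation of \eqref{odd} to $x\in W$ and project to $K$. Using \eqref{NA},
\[
N^*\pr_K\gamma_XAx=\eps\pr_K\gamma_XBNx=c\,\pr_K\gamma_X\big(t+(1-t)R\big)Ax .
\]
So the maps $\pr_K\gamma_X:W\to K$ intertwine $c(t+(1-t)R)$ with $N^*|_K$. Their images span $K$. Hence all eigenvalues of $N|_K$ have real part $c(t+(1-t)\cos\theta)$, and $\tr N=8c$ becomes
\[
8=\eps r\,(t\cos\theta+1-t)+(8-r)\big(t+(1-t)\cos\theta\big).
\]
If $\eps=-1$, the right side is at most $\frac23r+8-r<8$, which is absurd. If $\eps=1$, the equation reads $(r-2)(\cos\theta-1)=0$.

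If $\cos\theta=1$, then $A=B$ and $M_e=0$. If $r=2$, then $A$ and $B$ are traceless on a plane and have equal squares, so they are conjugate by a rotation of $W$. Let $w_1,w_2$ be an orthonormal basis of $W$, and choose a unit vector $f\perp e$ with $\gamma_fw_1=w_2$. Under our identification $\gamma_f$ is a complex structure, so it preserves $W$ and $K$. Every rotation of $W$ is therefore induced by $\gamma_X$ for a unit vector $X$ in the span of $e$ and $f$. For a suitable such $X$ we get $\gamma_XA=B\gamma_X$, that is $M_X=0$.
\end{proof}

\subsection{The full holonomy algebra}
To rule out the spin representations in Lemma \ref{small} we need one more identity.

\begin{lema}\label{five}
Let $T\ne0$ be any $4$-form. Let $\Gamma_1,\dots,\Gamma_d$ be orthonormal $4$-forms with $\Gamma_a^2=1$, such that
\begin{equation}\label{hyp}
\sum_a[T_X,\Gamma_a]\Gamma_a=2T_X\qquad\text{for all }X.
\end{equation}
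Then $(d-4)|T|^2\le\sum_a\langle T,\nu\Gamma_a\rangle^2\le|T|^2$. If the first inequality is an equality, every $T\Gamma_a$ lies in $\Lambda^2\oplus\Lambda^8$.
\end{lema}
\begin{proof}
Fix $a$ and let $\varphi=T\Gamma_a$, so that $\Gamma_aT=\varphi^*$. From $\sum e_iT_i=4T$, $T_i=-\frac12[e_i,T]$ and $L(\Gamma_a)=0$ we get
\[
\sum_ie_i[T_i,\Gamma_a]=4\varphi-\tfrac12L(\varphi^*)=8\varphi_0+2\varphi_2+4\varphi_4+6\varphi_6 .
\]
The scalar product of this with $\varphi$ is at least $2(|\varphi|^2-|\varphi_8|^2)=2(|T|^2-\langle T,\nu\Gamma_a\rangle^2)$, with equality only if $\varphi=\varphi_2+\varphi_8$. By \eqref{hyp} the sum over $a$ of these scalar products is $\langle2\sum e_iT_i,T\rangle=8|T|^2$. This gives the first inequality. The second is Bessel's.
\end{proof}

We shall apply this to the compact dual $\mathfrak u=\g_T^0\oplus\nu\g_T^1\subseteq\so(16)$. Its complexification is conjugate to that of $\g_T$ by the map which is $1$ on $S^+$ and $\sqrt{-1}$ on $S^-$. Conjugation by $\nu$ preserves $\mathfrak u$.

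Suppose that a Clifford system $\cV$ is stable under conjugation by $\nu$. Then it has generators $\Gamma_1,\dots,\Gamma_d$ which are even and generators $\Gamma'_j$ which are odd. The odd part of $\spin(\cV)$ is spanned by the products $\Gamma_a\Gamma_j'$. Such a product anticommutes with $\Gamma_a$ and commutes with the other even generators. Hence
\begin{equation}\label{sys}
\sum_a[b,\Gamma_a]\Gamma_a=2b\qquad\text{whenever }\nu b\text{ is an odd element of }\spin(\cV).
\end{equation}
If $d\ge2$, each $\Gamma_a$ anticommutes with an even involution. It is then traceless on $S^+$ and on $S^-$, so it is a $4$-form.

\begin{pro}\label{irr}
If $\cC=\R$, then $\g_T=\so(8,8)$ or $T=p\,e_{1234}+q\,e_{5678}$.
\end{pro}
\begin{proof}
The module $S$ is absolutely irreducible. By Corollary \ref{nosl2} and Lemma \ref{small}, if $\g_T\neq\so(8,8)$ there are two cases.

\smallskip
\noindent{\bf Case I}: $\mathfrak u=\spin(\cV)$ with $\dim\cV=9$.

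By uniqueness $\cV$ is stable under $\nu$. The product of its generators is $\pm1$, so the number of odd ones is even. Their product then acts on $\cV$ by conjugation as $\nu$ does, and so equals $\pm\nu$. As $\nu^2=1$ and $\nu\neq\pm1$, there are $4$ or $8$ odd generators.

If there are $4$, Lemma \ref{five} applies with $d=5$ and shows that $T=\nu\Gamma$ for some even $\Gamma\in\cV$. Then $T^2$ is a scalar, although $T$ is not quadratic. If there are $8$, then $\nu T_X=\Gamma_1\Gamma'$ with $\Gamma'\in\cV$ odd. So $T_X^2$ is a scalar and Proposition \ref{vol} applies.

\smallskip
\noindent{\bf Case II}: $\mathfrak u=\spin(\cV_1)\oplus\spin(\cV_2)$ with $\dim\cV_k=5$.

Suppose that $\nu$ exchanges the two ideals. On $\C^4\otimes\C^4$ it is then the flip followed by some $\varphi\otimes\chi$. From $\nu^2=1$ we get $\varphi\chi=\pm1$, so $\tr\nu=\tr\varphi\chi=\pm4$, which is false.

So $\nu$ preserves each $\cV_k$. The number of odd generators of $\cV_k$ is even, and it is non-zero because $\g_T$ has no compact ideal. As before, $\pm\nu$ is the product of all odd generators. Since $\nu^2=1$, both numbers are $2$ or both are $4$. If both are $2$, then by \eqref{sys} the six even generators satisfy \eqref{hyp}, which contradicts Lemma \ref{five}.

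If both are $4$, then $\g_T=\so(4,1)\oplus\so(4,1)$, and orthonormal odd elements of either ideal are anticommuting involutions. For such elements the equality in Proposition \ref{ideal} says that the isometry $e_ie_ju_iu_j$ has normalised trace $1$, so $u_iu_j=e_je_i$. The even parts of the two ideals are therefore $\Lambda^2V_1$ and $\Lambda^2V_2$, where $V_k\subset V$ has dimension $4$, and $T_X$ has no component in the $k$-th ideal if $X\perp V_k$. As these algebras commute, $V_2=V_1^\perp$. For non-zero $X\in V_1$ and $Y\in V_2$, the elements $T_X$ and $T_Y$ are then invertible and lie in different ideals, so they commute. But the $3$-form $T_X$ commutes with $\Lambda^2V_2$, so it lies in $\Lambda^3V_1$. Likewise $T_Y\in\Lambda^3V_2$. Hence they anticommute, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, (i)]
By Propositions \ref{sub} and \ref{sd} we may assume $Z_T=(0)$. Note that this holds for $T_{p,q}$ exactly when $|p|\ne|q|$. By Proposition \ref{C1}, $\cC^1=(0)$ if $\rk T=8$. Otherwise we may take $T_8=0$, and $\cC^1=\cC^0\zeta$ with $\zeta=\nu e_8$. Proposition \ref{C0} leaves four cases. In the last three we use Corollary \ref{nosl2} and Lemma \ref{small}, (ii).

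(a) $\rk T=8$ and $\cC=\R$. Apply Propositions \ref{irr} and \ref{vol}.

(b) $\rk T=8$ and $\cC=\R\oplus\R I$, that is $T=T_{p,q}$ with $pq\neq0$. Being semisimple, $\g_T$ lies in the algebra $\su(4,4)$ defined by $\beta$ and $I$. The eigenspaces of $I$ in $S\otimes\C$ are irreducible and inequivalent. They are $\beta$-isotropic, hence dual to each other. So $\g_T\otimes\C=\sll_8$ and $\g_T=\su(4,4)$.

(c) $\rk T=7$ and $\cC=\R\oplus\R\zeta$. The eigenspaces of $\zeta$ are absolutely irreducible and inequivalent. They too are $\beta$-isotropic, hence dual to each other. So $\g_T=\sll(8,\R)$.

(d) $\rk T\le7$ and $\cC^0=\R\oplus\R I$, that is $\rk T=6$ or $T=T_{p,0}$. In the first case $I=e_7e_8$, and in the second $I$ is given by Lemma \ref{su3}. In both, $I$ anticommutes with $\zeta$, so $\cC$ is the algebra of real $2\times2$ matrices. Thus $S$ is the sum of two copies of the absolutely irreducible module $\ker(\zeta-1)$. This module carries the invariant symplectic form $\beta(I\cdot,\cdot)$, so $\g_T=\spp(8,\R)$.
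\end{proof}

\section{The case when $T$ is quadratic}
We keep the notation $U^\pm,Z^\pm,S_1,S_2$ of Section 5.1. Let $\g_k$ be the image of $\g_T$ in $\so(S_k,\beta)\cong\so(8-m,m)$. The algebra $\g_1$ is generated by the odd symmetric endomorphisms $b_X$ of $S_1$ corresponding to
\[
D_X=\pr_{Z^-}\gamma_X:U^+\to Z^- .
\]
Now $D_X=0$ means $\gamma_XU^+\subseteq U^-$, which is equivalent to $T_X=0$. So the odd part $\mathfrak p$ of $\g_1$ satisfies
\begin{equation}\label{rk}
\rk T=\dim D_V\le\dim\mathfrak p .
\end{equation}

\subsection{The two summands}
\begin{lema}\label{conf}
Let $m=4$. If $D_V$ is orthogonal to a $4$-dimensional linear space $\mathcal N$ of conformal maps $U^+\to Z^-$, then $\rk T=4$.
\end{lema}
\begin{proof}
Let $N_0\in\mathcal N$ be an isometry. Then $N_0^{-1}\mathcal N$ is spanned by $1$ and three anticommuting complex structures. So for a suitable orientation of $U^+$ we have $\mathcal N=N_0H_-$, where $H_\pm=\R\oplus\Lambda^2_\pm U^+$. Recall that the products $H_-H_+$ span $\End(U^+)$.

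Let $\Lambda^2U^+$ act on $V$ by $x\wedge x'\mapsto c_xc_{x'}^*$ for $x\perp x'$. The volume element of $U^+$ acts as a traceless involution, and $\Lambda^2_-U^+$ acts trivially on one of its eigenspaces $V_1$. Let $j\in\Lambda^2_+U^+$ be a complex structure and $x\in U^+$ a unit vector. The self-dual part of $x\wedge jx$ does not depend on $x$. So for $X\in V_1$ the vector $X'=c_xc_{jx}^*X\in V_1$ does not depend on $x$ either. We have $\gamma_Xjx=c_{jx}^*X=c_x^*X'=\gamma_{X'}x$, that is $D_Xj=D_{X'}$.

Thus $D_{V_1}$ is a right $H_+$-module orthogonal to $\mathcal N$. It is then orthogonal to $\mathcal NH_+$, which spans $\Hom(U^+,Z^-)$. So $D_{V_1}=0$, and $\dim V_1=4$.
\end{proof}

The next proof uses the partial Casimir operator of the generators, a device borrowed from \cite{BN}.

\begin{pro}\label{g1}
If $\rk T\geq7$, then $\g_1\cong\g_2\cong\so(8-m,m)$. If $\rk T=6$, then $m=2$ and $\g_1\cong\g_2\cong\su(3,1)$.
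\end{pro}
\begin{proof}
Reversing the orientation exchanges $S_1$ and $S_2$, so we consider $\g_1$ only. If $T_7=T_8=0$, the complex structure $e_7e_8$ preserves $S_1$ and commutes with $\g_1$, so $\g_1\ne\so(S_1,\beta)$. It is therefore enough to assume $\g_1\ne\so(S_1,\beta)$ and $\rk T\geq6$, and to deduce that $\rk T=6$, $m=2$ and $\g_1\cong\su(3,1)$.

By Proposition \ref{sub}, $S_1$ has no proper non-zero graded submodule. The sum of the irreducible constituents of $S_1\otimes\C$ of a given dimension is stable under $\nu$ and under complex conjugation. So all constituents have the same dimension, which is $8$ or $4$ by Corollary \ref{nosl2}. In the second case they are $\beta$-isotropic by Lemma \ref{small}, hence dual to each other. Thus $\g_1\otimes\C$ is one of
\[
\spin_7,\qquad\sll_4,\qquad\spp_4,\qquad\sll_3 .
\]
Its Killing form is $\kappa$ times the trace form of $S_1$, with $\kappa=5,4,3,1$ respectively.

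Write $D_i=D_{e_i}$ and $b_i=b_{e_i}$. For $N\in\Hom(U^+,Z^-)$, \eqref{con} gives
\[
\sum D_i^*D_i=8-m,\qquad\sum D_iD_i^*=m,\qquad\sum D_iN^*D_i=2N-\sum(D_i,N)D_i .
\]
Hence the operator $C=\sum({\rm ad}\,b_i)^2$ acts on $\mathfrak p$ by
\[
C(N)=\sum\big(D_iD_i^*N+ND_i^*D_i-2D_iN^*D_i\big)=4N+2\sum(D_i,N)D_i .
\]
Since $\sum\|D_i\|^2=m(8-m)$, its trace on $\mathfrak p$ is $4\dim\mathfrak p+2m(8-m)$. On the other hand, the trace of $({\rm ad}\,b_i)^2$ on $\mathfrak p$ is half its trace on $\g_1$, and so equals $\kappa\|D_i\|^2$. Therefore
\[
\dim\mathfrak p=\tfrac14(\kappa-2)\,m(8-m).
\]
This excludes $\sll_3$. For the non-compact real forms, $\dim\mathfrak p$ is $6$, $10$ or $12$ in the case of $\spin_7$; it is $5$, $6$, $8$ or $9$ for $\sll_4$; and it is $4$ or $6$ for $\spp_4$. The only solutions are
\[
m=2,\ \ \g_1\cong\su(3,1);\qquad\qquad m=4,\ \ \g_1\cong\spin(4,3),\ \su(2,2)\text{ or }\so(4,1).
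\]
For $m=2$ we have $\dim\mathfrak p=6$, so $\rk T=6$ by \eqref{rk}. It remains to see that the three solutions with $m=4$ force $\rk T=4$.

For $\so(4,1)$ this follows from \eqref{rk}. The orthogonal complement of $\spin(4,3)$ in $\so(4,4)$ is the space of Clifford generators, whose elements have scalar squares. Its odd part has dimension $16-12=4$ and consists of conformal maps, so Lemma \ref{conf} applies. For $\su(2,2)$ the module $S_1$ is $\C^{2,2}$, with commutant $\C$. The complex structure is skew for $\beta$. It is also skew for the Euclidean product, the commutant being closed under adjoints, so it commutes with $\nu$. The $D_X$ are then complex linear maps $\C^2\to\C^2$, and so are orthogonal to the antilinear ones. The latter include a $4$-dimensional space of conformal maps, namely $\R\cdot SU(2)$ composed with conjugation. Lemma \ref{conf} applies again.
\end{proof}

\subsection{The holonomy algebra}
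\begin{pro}\label{glue}
If $\rk T\le7$ then $\g_T\cong\g_1$. If $\rk T=8$ then $\g_T=\g_1\oplus\g_2$.
\end{pro}
\begin{proof}
If $T_e=0$ for a unit vector $e$, then $\nu e$ commutes with $\g_T$ and exchanges $S_1$ and $S_2$. This proves the first claim.

Let $\rk T=8$. By Proposition \ref{g1} the $\g_k$ are simple. So if $\g_T\ne\g_1\oplus\g_2$, both projections $\g_T\to\g_k$ are isomorphisms. We show that this is impossible.

Suppose first that there is an isomorphism of modules $\varphi:S_1\to S_2$. It is unique up to scale, so it is even or odd and may be taken isometric. Then $\varphi+\varphi^*$ is a symmetric involution in $\cC$. If it is even, its eigenspaces contradict Proposition \ref{sub}. If it is odd, it contradicts Proposition \ref{C1}.

So $S_1$ and $S_2$ are inequivalent modules for the compact dual $\mathfrak u\cong\spin(8)$. Hence $\mathfrak u=\spin(\cV)$ for a Clifford system $\cV$ of dimension $8$ which exchanges $S_1$ and $S_2$, and $\cV$ is stable under $\nu$ by uniqueness. If it has $d$ even generators, then $d(8-d)=\dim\g_T^1=m(8-m)$. The product of an even and an odd generator is an odd isometry preserving $S_1$, so $m=8-m$. Thus $m=d=4$.

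Rescale $T$ so that $T^2=1$. Then $S_1$ and $S_2$ are the eigenspaces of $\nu T$. The even generators $\Gamma_1,\dots,\Gamma_4$ therefore anticommute with $T$, and $\langle T,\nu\Gamma_a\rangle=0$. By \eqref{sys} and the equality case of Lemma \ref{five}, the elements $\omega_a=T\Gamma_a$ are $2$-forms. They square to $-1$, and anticommute with each other and with $T$. In particular they are orthonormal, and $\omega_a\wedge\omega_b=0$ for all $a,b$.

Four independent decomposable $2$-forms whose planes meet pairwise have a common factor. So $\omega_a=e_5e_a$, $1\le a\le4$, in a suitable orthonormal basis. As $T$ anticommutes with $\omega_a$, each of its monomials contains exactly one of $e_5$ and $e_a$, for every $a\le4$. Hence $T=p\,e_{1234}+q\,e_{5678}$. Now $T^2=1$ forces $pq=0$, contradicting $\rk T=8$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
The algebras in (ii) are given by Propositions \ref{vol}, \ref{g1} and \ref{glue}. The equality $\mathfrak h_T=\g_T$ is Theorem \ref{A}, and the claim on $Z_T$ is in Proposition \ref{sub}. It remains to see which cases occur.

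Any two $m$-dimensional subspaces $U^\pm\subset S^\pm$ define a quadratic form $\Pi-\frac m8$. Its rank is less than $8$ if and only if $U^-=\gamma_eU^+$ for some unit vector $e$. For $m=1$ this always holds. For $m\ge2$ it fails for generic $U^-$, because $m(8-m)>7$.

Let $U^-=\gamma_eU^+$. For $m=1,3$ the rank is $7$, since ranks $4$ and $6$ require $m=4$ and $m=2$. For $m=2$ there is a unit vector $f\perp e$ with $\gamma_fU^+=U^-$, as at the end of the proof of Proposition \ref{C1}, so the rank is $6$. For $m=4$ the forms $e_{1234}$ and $e_{1234}+e_{1567}$ have ranks $4$ and $7$.

In (i) only two cases need an example. We obtain $\sll(8,\R)$ when $A$ has simple spectrum and $B=\gamma_eA\gamma_e^*$, and $\so(8,8)$ when $A$ is invertible with simple spectrum and $B=0$.
\end{proof}

\begin{rema}
{\rm Section 3 of the arXiv version of \cite{AF} reports two computations which differ from Theorem \ref{B}. The form $e_{1234}+e_{3456}$ is listed there with a Euclidean algebra, which is not reductive. It has rank $6$ and is not quadratic, so its algebra is $\spp(8,\R)$. For the $4$-form $T$ on $\R^7$ listed with an algebra of dimension $46$, the element $\frac18(1-T)$ is a projection of rank $2$. So $T$ is quadratic with $m=1$, and its algebra is $\so(7,1)$.}
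\end{rema}

\end{document}
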